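\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\oW}{\overline{W}}
\newcommand{\dE}{\vec{E}}

\title{Non-backtracking random walks on irregular graphs\\ lose at most a factor of $\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Benjamini, Lubetzky and Sodin showed that on a regular graph of degree $o(n)$, the mixing rate $\trho$ of the non-backtracking random walk is at most $1+o(1)$ times the mixing rate $\rho$ of the simple random walk. We find the optimal form of this comparison for irregular graphs: if all degrees are at least $2$ and are $o(n)$, then $\trho\le(\sqrt2+o(1))\rho$. The constant $\sqrt2$ is best possible, even for bounded-degree expanders of arbitrarily large minimum degree.

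For every graph of minimum degree at least $2$, we also bound $\trho$ by an explicit function of $\rho$ and of the spectral radius $\rho_T$ of the universal cover. This function is optimal in the entire range $\rho\ge\rho_T$. In particular, $\trho\le\rho$ whenever $\rho/\rho_T$ is at least the golden ratio, and no smaller threshold will do.
\end{abstract}

\section{Introduction}

\subsection{Background and definitions}

Let $G=(V,E)$ be a finite, simple, connected graph with $n$ vertices, $m$ edges and minimum degree at least $2$. Write $d_u$ for the degree of $u$, $\Delta$ for the maximum degree, and $\pi(u)=d_u/2m$. The \emph{non-backtracking random walk} on $G$ first moves to a uniformly chosen neighbor of its starting point. In each later step, it chooses uniformly among the neighbors of its position other than the one it has just left. Let $P^{(k)}_{uv}$ and $\widetilde P^{(k)}_{uv}$ be the probabilities that the simple walk and the non-backtracking walk, started at $u$, are at $v$ after $k$ steps. Their \emph{mixing rates} are
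\[
\rho=\limsup_{k\to\infty}\max_{u,v}\big|P^{(k)}_{uv}-\pi(v)\big|^{1/k},\qquad
\trho=\limsup_{k\to\infty}\max_{u,v}\big|\widetilde P^{(k)}_{uv}-\pi(v)\big|^{1/k}.
\]
A smaller rate means faster mixing, and a walk that does not converge to $\pi$ has rate $1$.

Give each edge $uv$ the weight $\omega_{uv}=(d_ud_v)^{-1/2}$, and let $W$ be the weighted adjacency matrix. It is similar to the transition matrix of the simple walk, and it fixes the unit vector $\sqrt\pi$. Hence
\[
\rho=\|\oW\|,\qquad\text{where}\quad \oW=W-\sqrt\pi\sqrt\pi^{\,*}.
\]
The weights lift to the universal covering tree $T$ of $G$ and define an operator $W_T$ on $\ell^2(T)$. Its norm $\rho_T=\|W_T\|$ is the spectral radius of the simple walk on $T$. Closed walks in $T$ project to closed walks in $G$, and this gives the familiar Alon--Boppana type bound $\rho\ge\rho_T-o(1)$ for large graphs covered by a fixed tree.

If $G$ is $d$-regular, then $\rho_T=2\sqrt{d-1}/d$. For $d\ge3$ and $G$ non-bipartite, the main theorem of Alon, Benjamini, Lubetzky and Sodin \cite{ABLS} can be written as
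\begin{equation}\label{eq-abls}
\trho=\frac{\psi(\rho/\rho_T)}{\sqrt{d-1}},\qquad
\psi(x)=\begin{cases}1&\text{if }x\le1,\\ x+\sqrt{x^2-1}&\text{if }x\ge1.\end{cases}
\end{equation}
They deduced that $\trho\le\rho$ when $\rho\ge\rho_T$, and that $\trho\le(1+o(1))\rho$ when $d=o(n)$.

Their proof expresses $\widetilde P^{(k)}$ as a polynomial in the adjacency matrix, which is not possible in general. Kempton \cite{Kempton} set out to remove the regularity assumption, and treated biregular graphs by means of a weighted Ihara formula. Anantharaman \cite{Anantharaman} proved that if all degrees lie between $3$ and $\Delta$, then $\trho\le(1-c)^{1/4}$ for an explicit $c=c(\Delta,\rho)$, which is positive when $\rho<1$ and is $O(\Delta^{-4})$. These are the closest earlier results. Further information on the spectrum of the walk on irregular graphs appears in \cite{JMT,MT,AMT}. We know of no earlier bound on $\trho/\rho$ by an absolute constant in this generality.

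The two walks have also been compared through their total variation mixing times. Ben-Hamou, Lubetzky and Peres \cite{BLP} showed that the non-backtracking walk is the faster one on sparse random graphs of minimum degree $3$. Hermon and Peres \cite[Remark 4.6]{HP} observed that for lazy versions of the walks, on suitable graphs of bounded degree, it is slower by a factor of order $\log n$.

For mixing rates, vertices of degree $2$ give an easy obstruction to $\trho\le\rho$. If every edge of a non-bipartite graph is replaced by a path of length $3$, then the non-backtracking walk is periodic and the simple walk is not. It is natural to hope that $\trho\le(1+o(1))\rho$ at least on sparse expanders of large minimum degree. We show that this is false, and determine what is true instead.

\subsection{Main results}

Let $\varphi=(1+\sqrt5)/2$. The role of $\psi$ is taken over by the continuous function
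\[
\Psi(x)=\begin{cases}\sqrt2&\text{if }0\le x\le1,\\ \sqrt{1+x}&\text{if }1\le x\le\varphi,\\ x&\text{if }x\ge\varphi.\end{cases}
\]
Our first theorem, proved in Section \ref{sec-rate}, places no restriction on the maximum degree, the girth or the size of the graph.

\begin{theorem}\label{thm-1}
Every connected graph of minimum degree at least $2$ satisfies
\[
\trho\le\rho_T\,\Psi(\rho/\rho_T).
\]
In particular, $\trho\le\sqrt2\max\{\rho,\rho_T\}$, and $\trho\le\rho$ whenever $\rho\ge\varphi\rho_T$.
\end{theorem}

For $\rho\ge3\rho_T$ we also obtain the lower bound $\trho\ge\rho-3\rho_T^2/\rho$; see Remark \ref{rem-lower}.

When the degrees are large, $\rho$ may be smaller than $\rho_T$ by a constant factor, and Theorem \ref{thm-1} alone does not give the best bound on $\trho/\rho$. In Section \ref{sec-dense} we eliminate $\rho_T$, under the same condition on the degrees as in the regular case.

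\begin{theorem}\label{thm-2}
For every $\epsilon>0$ there is $c>0$ such that every connected graph on $n$ vertices, with all degrees between $2$ and $cn$, satisfies
\[
\trho\le(\sqrt2+\epsilon)\rho.
\]
\end{theorem}

Some upper bound on the degrees is needed: as noted in \cite{ABLS}, the complete graph has $\trho=1/\sqrt{n-2}$ and $\rho=1/(n-1)$. The next theorem, proved in Section \ref{sec-examples}, shows that Theorem \ref{thm-1} is optimal for every value of $\rho/\rho_T\ge1$, and that the constant in Theorem \ref{thm-2} is optimal.

\begin{theorem}\label{thm-3}
For all $x\ge1$, $\epsilon>0$ and $\delta\ge2$, there are an integer $\Delta$ and infinitely many connected non-bipartite graphs, with all degrees between $\delta$ and $\Delta$, such that
\[
\rho\le\epsilon,\qquad |\rho/\rho_T-x|\le\epsilon,\qquad \trho/\rho_T\ge\Psi(x)-\epsilon.
\]
\end{theorem}

Since $\Psi(x)>x$ for $1\le x<\varphi$, the golden ratio in Theorem \ref{thm-1} cannot be lowered. The case $x=1$, together with Theorem \ref{thm-2}, gives the following.

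\begin{corollary}
Fix $\delta\ge2$, and consider all sequences of connected graphs with $n\to\infty$, minimum degree at least $\delta$ and maximum degree $o(n)$. The supremum of $\limsup\trho/\rho$ over these sequences is $\sqrt2$. It is unchanged if only expanders of bounded degree are allowed.
\end{corollary}

We now describe the method and its sources. We write the walk as a $2\times2$ block matrix, with the simple walk in one corner and off-diagonal blocks $L$ and $-L^*$. This form makes explicit the self-adjointness with respect to an indefinite inner product that was used by Jost, Mulas and Torres \cite{JMT} and by Mulas and Torres \cite{MT}. The eigenvalues are located by the quadratic numerical range of Langer and Tretter \cite{LT} (see \cite{GLMPT} for this sign pattern). As in the work of Kotani and Sunada \cite{KS} on zeta functions, real and non-real eigenvalues are bounded separately. The main new ingredients are a joint bound for two of the blocks (Lemma \ref{lem-tree}), and a construction with many scales of degrees which attains it. The proof of the lemma starts from standard identities for the Green function of a tree, going back to Aomoto; see \cite{ABS,Anantharaman}. The construction uses Friedman's theorem \cite{Friedman}.

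Section \ref{sec-conclusion} lists some questions that remain open.

\section{The mixing rate on a general graph}\label{sec-rate}

\noindent\textbf{Proof of Theorem \ref{thm-1}.}
Let $\dE$ be the set of directed edges. All spaces carry the standard inner product, linear in the second argument. Define $S:\mathbb C^V\to\mathbb C^{\dE}$ and $J,C:\mathbb C^{\dE}\to\mathbb C^{\dE}$ by
\[
Sp(u,v)=\frac{p(u)}{\sqrt{d_u}},\qquad Jf(u,v)=f(v,u),\qquad
Cf(u,v)=\frac{1}{\sqrt{d_u-1}}\Big(f(u,v)-\frac1{d_u}\sum_{z\sim u}f(u,z)\Big).
\]
The operators $J$ and $C$ are self-adjoint, and $S^*S=I$, $CS=0$, $S^*JS=W$. Moreover,
\[
(SS^*-C^2)f(u,v)=\frac1{d_u-1}\sum_{z\sim u,\ z\ne v}f(u,z).
\]
Thus $B=J(SS^*-C^2)$ is the transition matrix of the non-backtracking walk, viewed as a Markov chain on $\dE$. Put
\begin{equation}\label{eq-M}
L=CJS,\qquad K=CJC,\qquad M=\begin{pmatrix}\oW&-L^*\\ L&-K\end{pmatrix}\quad\text{on }\mathbb C^V\oplus\mathbb C^{\dE}.
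\end{equation}

\begin{claim}\label{clm-rate}
The rate $\trho$ is at most the spectral radius of $M$. Conversely, every eigenvalue $\mu$ of $M$ with $|\mu|>\|K\|$ satisfies $|\mu|\le\trho$.
\end{claim}

\begin{proof}
Let $M_1$ be the matrix in \eqref{eq-M} with $W$ in place of $\oW$, and let $\Phi f=(S^*f,Cf)$. Then $\Phi B=M_1\Phi$ and $\Phi Sp=(p,0)$, so $S^*B^kS$ is the $V\times V$ block of $M_1^k$.

The function $S\sqrt\pi$ is constant, so $L\sqrt\pi=0$. Hence the vector $e=(\sqrt\pi,0)$ satisfies $Me=M^*e=0$ and $M_1=M+ee^*$, which gives $M_1^k=M^k+ee^*$ for $k\ge1$. The chain started from a uniform edge out of $u$ is, after $k$ transitions, on an edge out of $v$ with probability
$\widetilde P^{(k)}_{uv}=\sqrt{d_v/d_u}\,(S^*B^kS)_{uv}$. Therefore
\begin{equation}\label{eq-powers}
\widetilde P^{(k)}_{uv}-\pi(v)=\sqrt{d_v/d_u}\,(M^k)_{uv}\qquad(k\ge1),
\end{equation}
and the first assertion follows.

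For $|z|>\|K\|$, the matrix $z-M$ is invertible if and only if its Schur complement
\[
Q(z)=z-\oW+L^*(z+K)^{-1}L
\]
is invertible. By \eqref{eq-powers}, the $V\times V$ block of $\sum_{k\ge0}z^{-k-1}M^k$ converges to an analytic function $X(z)$ on $|z|>\trho$. For large $|z|$ we have $X(z)Q(z)=I$. By analyticity this holds for all $|z|>\max\{\trho,\|K\|\}$, so $M$ has no eigenvalue in that region.
\end{proof}

\begin{claim}\label{clm-qnr}
If $\mu$ is an eigenvalue of $M$, then either $|\mu|\le\max\{\rho,\|K\|\}$, or there is a unit vector $\xi\in\mathbb C^{\dE}$ such that
\[
|\mu|^2\le\|L^*\xi\|^2+\rho\,|\langle\xi,K\xi\rangle|.
\]
\end{claim}

\begin{proof}
Write an eigenvector as $(ap,b\xi)$, where $p,\xi$ are unit vectors and $a,b$ are scalars. Set $\alpha=\langle p,\oW p\rangle$, $\kappa=\langle\xi,K\xi\rangle$ and $\gamma=\langle\xi,Lp\rangle$. Pairing the two rows of the eigenvalue equation with $p$ and with $\xi$ shows that $(a,b)$ is an eigenvector of
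$\left(\begin{smallmatrix}\alpha&-\bar\gamma\\ \gamma&-\kappa\end{smallmatrix}\right)$ with eigenvalue $\mu$. Thus
\[
(\mu-\alpha)(\mu+\kappa)+|\gamma|^2=0.
\]
If $\mu$ is real, it lies between $\alpha$ and $-\kappa$. Otherwise the roots of this real quadratic are $\mu$ and $\bar\mu$, so $|\mu|^2=|\gamma|^2-\alpha\kappa$. Finally, $|\gamma|\le\|L^*\xi\|$ and $|\alpha|\le\rho$.
\end{proof}

Given $\xi\in\mathbb C^{\dE}$, let $\xi_u$ be its restriction to the edges out of $u$, and put $\eta_{uv}=\sqrt{d_u}\,|C\xi(u,v)|$. On these edges, $C$ is $(d_u-1)^{-1/2}$ times an orthogonal projection whose diagonal entries are $1-1/d_u$. Consequently
\begin{equation}\label{eq-eta}
\eta_{uv}^2\le\|\xi_u\|^2,\qquad \sum_{v\sim u}\eta_{uv}^2\le\frac{d_u}{d_u-1}\|\xi_u\|^2\le2\|\xi_u\|^2.
\end{equation}
Since $L^*\xi=S^*JC\xi$ and $\langle\xi,K\xi\rangle=\langle C\xi,JC\xi\rangle$, we also have
\begin{equation}\label{eq-LK}
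|L^*\xi(v)|\le\sum_{u\sim v}\omega_{uv}\eta_{uv},\qquad
|\langle\xi,K\xi\rangle|\le\sum_{(u,v)\in\dE}\omega_{uv}\eta_{uv}\eta_{vu}.
\end{equation}
Bounding these two quantities separately would not give the right constant, so the next lemma bounds them together. The numbers $\beta_v$ and $\zeta_v$ will be needed only in Section \ref{sec-dense}.

\begin{lemma}\label{lem-tree}
Consider an arbitrary finite graph with positive edge weights $\omega_{uv}$ and with numbers $\beta_v\ge0$ at its vertices. On the universal cover of each component, let $\mathcal A$ be the weighted adjacency operator plus multiplication by $\beta$, and suppose that $\|\mathcal A\|<1$. Let $\eta_{uv},\nu_u,\zeta_v$ be non-negative numbers such that $\eta_{uv}^2\le\nu_u$ for every directed edge $(u,v)$, and $\sum_{v\sim u}\eta_{uv}^2\le2\nu_u$ for every $u$. Then, with $(u,v)$ ranging over the directed edges,
\begin{align}
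\sum_{(u,v)}\omega_{uv}\eta_{uv}\eta_{vu}&\le\sum_u\nu_u,\label{eq-tree-a}\\
\sum_v\Big(\sum_{u\sim v}\omega_{uv}\eta_{uv}+\sqrt{\beta_v}\,\zeta_v\Big)^2+\sum_{(u,v)}\omega_{uv}\eta_{uv}\eta_{vu}&\le2\sum_u\nu_u+\sum_v\zeta_v^2.\label{eq-tree-b}
\end{align}
\end{lemma}

\begin{proof}
On each covering tree, $\Gamma=(I-\mathcal A)^{-1}=\sum_{k\ge0}\mathcal A^k$ has positive entries. For a vertex $u$ and an edge $uv$, let
\[
s_u=1/\Gamma_{uu},\qquad g_{uv}=g_{vu}=\omega_{uv}\Gamma_{uv},\qquad t_{uv}=s_ug_{uv}.
\]
These numbers are invariant under deck transformations, so they are defined on the finite graph. The diagonal entries of the identity $(I-\mathcal A)\Gamma=I$ give
\begin{equation}\label{eq-sum-one}
s_u+\beta_u+\sum_{v\sim u}t_{uv}=1.
\end{equation}
For an edge $uv$ of the tree, the inverse of the submatrix of $\Gamma$ on $\{u,v\}$ is the Schur complement of $I-\mathcal A$ onto $\{u,v\}$. No other path joins $u$ to $v$, so the off-diagonal entry of this complement is $-\omega_{uv}$. That is, $\Gamma_{uv}=\omega_{uv}(\Gamma_{uu}\Gamma_{vv}-\Gamma_{uv}^2)$, or
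\[
\omega_{uv}^2=s_us_v\,g_{uv}(1+g_{uv}).
\]
Put $y_{uv}=s_u+t_{uv}\le1$ and $\theta=\theta_{uv}=1/(1+g_{uv})\in(0,1)$. The above relations become
\begin{equation}\label{eq-green}
s_u=\theta y_{uv}\le\theta,\qquad \omega_{uv}^2=(1-\theta)\,y_{uv}y_{vu}=t_{vu}\,y_{uv}.
\end{equation}

Next, suppose that $c_{uv}\ge0$, and that for each $u$, any one or two of the numbers $c_{uv}$ sum to at most $1$. If $c_1\ge c_2$ are the two largest of them (with $c_2=0$ if $u$ has only one neighbor), then
\begin{equation}\label{eq-pair}
\sum_{v\sim u}c_{uv}\eta_{uv}^2\le(c_1-c_2)\nu_u+c_2\sum_{v\sim u}\eta_{uv}^2\le(c_1+c_2)\nu_u\le\nu_u.
\end{equation}
By \eqref{eq-sum-one}, this applies to each of the two families
\[
c'_{uv}=t_{uv}+\frac{s_u}2=\Big(1-\frac\theta2\Big)y_{uv},\qquad c''_{uv}=\frac{y_{uv}}{1+s_u}.
\]
We have $c'_{uv}c'_{vu}\ge\omega_{uv}^2$ by \eqref{eq-green}, hence $2\omega_{uv}\eta_{uv}\eta_{vu}\le c'_{uv}\eta_{uv}^2+c'_{vu}\eta_{vu}^2$. Summing over the edges and applying \eqref{eq-pair} proves \eqref{eq-tree-a}.

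For \eqref{eq-tree-b}, the Cauchy--Schwarz inequality with \eqref{eq-sum-one} and \eqref{eq-green} gives
\begin{align*}
\Big(\sum_{u\sim v}\omega_{uv}\eta_{uv}+\sqrt{\beta_v}\,\zeta_v\Big)^2
&\le\Big(\sum_{u\sim v}t_{vu}+\beta_v\Big)\Big(\sum_{u\sim v}y_{uv}\eta_{uv}^2+\zeta_v^2\Big)\\
&\le(1-s_v)\sum_{u\sim v}y_{uv}\eta_{uv}^2+\zeta_v^2.
\end{align*}
In view of \eqref{eq-pair}, it remains to prove that the leftover coefficients
\[
b_{uv}=c'_{uv}+c''_{uv}-(1-s_v)y_{uv}=y_{uv}\Big(\frac1{1+s_u}+s_v-\frac\theta2\Big)
\]
are non-negative and satisfy $b_{uv}b_{vu}\ge\omega_{uv}^2$. Let $\lambda=(1+s_v)/(1+s_u)$. Then
\[
b_{uv}\ge y_{uv}(\lambda-\theta/2),\qquad b_{vu}\ge y_{vu}(\lambda^{-1}-\theta/2).
\]
As $s_u,s_v\le\theta<1$, both $\lambda$ and $\lambda^{-1}$ lie in $[\frac1{1+\theta},1+\theta]$. In particular both exceed $\theta/2$, and
$\lambda+\lambda^{-1}\le2+\frac{\theta^2}{1+\theta}\le2+\frac\theta2$. Therefore
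\[
\Big(\lambda-\frac\theta2\Big)\Big(\frac1\lambda-\frac\theta2\Big)
=1+\frac{\theta^2}4-\frac\theta2\Big(\lambda+\frac1\lambda\Big)\ge1-\theta,
\]
and $b_{uv}b_{vu}\ge\omega_{uv}^2$ by \eqref{eq-green}.
\end{proof}

Take $r>\rho_T$, and apply the lemma to $G$ with the weights $\omega_{uv}/r$, with $\beta=\zeta=0$ and with $\nu_u=\|\xi_u\|^2$. Its hypotheses hold by \eqref{eq-eta}. Using \eqref{eq-LK} and letting $r\downarrow\rho_T$, we find that every unit vector $\xi$ satisfies
\begin{equation}\label{eq-joint}
|\langle\xi,K\xi\rangle|\le\rho_T,\qquad \|L^*\xi\|^2+\rho_T|\langle\xi,K\xi\rangle|\le2\rho_T^2.
\end{equation}
In particular $\|K\|\le\rho_T$, and
\[
\|L^*\xi\|^2+\rho\,|\langle\xi,K\xi\rangle|\le2\rho_T^2+\rho_T\max\{\rho-\rho_T,0\}.
\]
With $x=\rho/\rho_T$, Claim \ref{clm-qnr} now bounds the spectral radius of $M$ by
\[
\rho_T\max\big\{x,\ \sqrt{1+\max\{x,1\}}\big\}=\rho_T\Psi(x).
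\]
Theorem \ref{thm-1} follows from Claim \ref{clm-rate}.\qed

\begin{remark}
The map $\Phi$ is injective, so the characteristic polynomial of $B$ divides that of $M_1$. Hence the upper bounds of Theorems \ref{thm-1} and \ref{thm-2} hold for all eigenvalues of the chain on directed edges, apart from one copy of the eigenvalue $1$.
\end{remark}

\begin{remark}\label{rem-lower}
If $\rho\ge3\rho_T$, then
\[
\rho-\frac{3\rho_T^2}{\rho}\le\frac{\rho+\sqrt{\rho^2-8\rho_T^2}}2\le\trho\le\rho.
\]
To see this, let $\mu=\frac12\big(\rho+\sqrt{\rho^2-8\rho_T^2}\big)$. Then $\mu+2\rho_T^2/\mu=\rho$ and $\mu\ge2\rho/3\ge2\rho_T$, which gives the first inequality. By \eqref{eq-joint}, $LL^*\preceq(2\rho_T^2/\mu)(\mu\pm K)$, and so $L^*(\mu\pm K)^{-1}L\preceq2\rho_T^2/\mu$. Choose the sign so that $\pm\rho$ is an eigenvalue of $\oW$. The Hermitian matrix $\pm Q(\pm z)=z\mp\oW+L^*(z\pm K)^{-1}L$ is positive definite for large real $z$, but not for $z=\mu$. It is thus singular for some $z\ge\mu$, and Claim \ref{clm-rate} gives $\trho\ge\mu$.
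\end{remark}

\section{Graphs of maximum degree $o(n)$}\label{sec-dense}

We will apply Lemma \ref{lem-tree} to a subgraph of $G$, and absorb the other edges into the numbers $\beta_v$. The subgraph is chosen so that its cover can be cut into pieces of volume $O(\Delta)$. On such pieces, $\rho$ itself controls the norm.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm-2}.}
Fix an integer $R\ge3$, and set $C_0=(2R^3)^R$ and $C_1=1+2R^3C_0$. Suppose that $\Delta\le cn$, where $c=1/(2RC_1)$. We will show that $\trho\le(\sqrt2+O(1/R))\rho$, with an absolute implied constant.

If $h\in\mathbb C^V$ is supported on a set $U$, then
\begin{equation}\label{eq-local}
\|Wh\|^2=\|\oW h\|^2+|\langle\sqrt\pi,h\rangle|^2\le(\rho^2+\pi(U))\|h\|^2.
\end{equation}
In particular, $\sum_{v\sim u}\omega_{uv}^2\le\rho^2+\Delta/2m$ for each $u$. The $\pi$-average of the left side is $n/2m$, so $\rho^2\ge(n-\Delta)/2m$. It follows that
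\begin{equation}\label{eq-row}
\frac{\Delta}{2m}\le2c\rho^2=\frac{\rho^2}{RC_1},\qquad\text{and}\qquad\sum_{v\sim u}\omega_{uv}^2\le2\rho^2\quad\text{for all }u.
\end{equation}

Call a vertex \emph{small} if its degree is at most $R$, and a \emph{hub} if its degree exceeds $R^2/\rho^2$. No hub is small. An edge $uv$ is \emph{weak} if neither endpoint is small and $\omega_{uv}<\rho/R$; otherwise it is \emph{strong}. We need two consequences of \eqref{eq-row}.
\begin{enumerate}
\item[(i)] Every edge at a hub $v$ has weight less than $\rho/R$. Hence the strong edges at $v$ lead to small vertices. Each has squared weight at least $1/(Rd_v)$, so there are at most $2R\rho^2d_v$ of them.
\item[(ii)] A strong edge between two non-hubs has squared weight at least $\rho^2/R^3$. Hence at most $2R^3$ such edges meet at any vertex.
\end{enumerate}
Let $\beta_v$ be the sum of $\omega_{uv}^2$ over the weak edges at $v$. Lift all these notions to $T$, and let $W_0$ be the part of $W_T$ that comes from the strong edges.

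\begin{claim}\label{clm-strong}
For $r=(1+5/R)\rho$ we have $\|W_0+\beta/(2r)\|<r$.
\end{claim}

\begin{proof}
Root $T$ at any vertex. Write $W_0=W_1+W_2$, where $W_1$ consists of the strong edges that join a hub to its parent. By (i), these edges form vertex-disjoint stars with small centers. In the star centered at $u$, each of the at most $d_u$ edges has squared weight below $\rho^2/(R^2d_u)$. Thus $\|W_1\|\le\rho/R$.

For $0\le i<R$, obtain $W_{2,i}$ from $W_2$ by deleting the edges between a vertex of depth congruent to $i$ modulo $R$ and its parent. Then $\sum_iW_{2,i}=(R-1)W_2$. Let $Y$ be a component of the forest underlying $W_{2,i}$, possibly a single vertex. It has height less than $R$, and only its top vertex can be a hub. If the top vertex is not a hub, then $|Y|\le C_0$ by (ii), and the sum of the degrees in $T$ of the vertices of $Y$ is at most $C_0\Delta$. If it is a hub $v$, then by (i) and (ii) this sum is at most
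\[
d_v+2R\rho^2d_v\cdot C_0\cdot R^2/\rho^2\le C_1\Delta.
\]
In both cases, \eqref{eq-row} shows that the projection $U$ of $Y$ to $G$ has $\pi(U)\le\rho^2/R$.

Let $f\ge0$ be supported on $Y$, and let $W_Y$ be the restriction of $W_{2,i}$ to $Y$. On $Y$ we have $W_Tf=W_Yf$. The weak edges at vertices of $Y$ lead to distinct vertices outside $Y$, and each of these has only one neighbor in $Y$. Hence $\|W_Yf\|^2+\langle f,\beta f\rangle\le\|W_Tf\|^2$.

For $u\in V$, let $h(u)$ be the $\ell^2$ norm of $f$ on the fiber above $u$, so that $\|h\|=\|f\|$. The lifts of an edge $uv$ form a perfect matching between the fibers above $u$ and $v$. By the triangle inequality, the norm of $W_Tf$ on the fiber above $v$ is at most $Wh(v)$. With $r_0=(1+1/R)\rho$, inequality \eqref{eq-local} therefore gives
\[
\|W_Yf\|^2+\langle f,\beta f\rangle\le\|Wh\|^2\le r_0^2\|f\|^2.
\]
Adding $2r_0\langle f,W_Yf\rangle\le\|W_Yf\|^2+r_0^2\|f\|^2$, we get $\langle f,(W_Y+\beta/(2r_0))f\rangle\le r_0\|f\|^2$.

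All entries are non-negative, so $\|W_{2,i}+\beta/(2r_0)\|\le r_0$. Averaging over $i$ gives $\|\frac{R-1}RW_2+\beta/(2r_0)\|\le r_0$. The norm of a non-negative matrix is monotone in its entries, and $r\ge r_0$, so
\[
\Big\|W_0+\frac{\beta}{2r}\Big\|\le\frac\rho R+\frac R{R-1}r_0\le\Big(1+\frac4R\Big)\rho<r.\qedhere
\]
\end{proof}

The components of the forest of strong edges in $T$ are the universal covers of the components of the spanning subgraph of strong edges in $G$. By Claim \ref{clm-strong}, Lemma \ref{lem-tree} applies to this subgraph, with the weights $\omega_{uv}/r$ and the numbers $\beta_v/(2r^2)$. Let $\xi$ be a unit vector, let $\eta_{uv}$ be as in \eqref{eq-eta}, and choose
\[
\nu_u=\begin{cases}\|\xi_u\|^2&\text{if $u$ is small},\\ \sum_{v:\ uv\text{ strong}}\eta_{uv}^2&\text{otherwise},\end{cases}
\qquad \zeta_v^2=2\sum_{u:\ uv\text{ weak}}\eta_{uv}^2.
\]
Small vertices meet no weak edges, and all other vertices have $d_u/(d_u-1)\le1+1/R$. So \eqref{eq-eta} gives $2\sum_u\nu_u+\sum_v\zeta_v^2\le2(1+1/R)$. By \eqref{eq-LK} and the Cauchy--Schwarz inequality,
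\[
\frac{|L^*\xi(v)|}r\le\sum_{u:\ uv\text{ strong}}\frac{\omega_{uv}}r\eta_{uv}+\sqrt{\frac{\beta_v}{2r^2}}\;\zeta_v.
\]
Let $\kappa_0$ be the sum of $\omega_{uv}\eta_{uv}\eta_{vu}$ over the strong directed edges. The lemma yields
\[
\kappa_0\le(1+1/R)r,\qquad \|L^*\xi\|^2+r\kappa_0\le2(1+1/R)r^2.
\]
The weak edges contribute at most $(\rho/R)\sum_{(u,v)}\eta_{uv}^2\le2\rho/R$ to the second sum in \eqref{eq-LK}, so $|\langle\xi,K\xi\rangle|\le\kappa_0+2\rho/R$. Altogether,
\[
\|K\|\le(1+O(1/R))\rho,\qquad \|L^*\xi\|^2+\rho\,|\langle\xi,K\xi\rangle|\le(2+O(1/R))\rho^2.
\]
Claims \ref{clm-rate} and \ref{clm-qnr} complete the proof.\qed

\section{Expanders on which the non-backtracking walk is slower}\label{sec-examples}

The proof of Theorem \ref{thm-1} suggests what an extremal graph should look like. It should contain a matching of edges of weight about $\rho_T$, with all other edges much lighter. Some function should be nearly an eigenfunction both of the matching and of $\oW$, with eigenvalues of opposite signs. The light edges must therefore reverse the effect of the matching. Since $\omega_{uv}=(d_ud_v)^{-1/2}$, they can only join vertices whose degrees have a large product. This leads to the following triangular pattern.

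\begin{definition}
For even $N\ge2$, let $F$ be the $(N+1)\times(N+1)$ matrix with $F_{ij}=1$ if $i+j=N+1$, and $F_{ij}=0$ otherwise. (Its last row and column vanish.) A Hermitian matrix $H$ of the same size is \textbf{admissible} if $H_{ij}=F_{ij}$ whenever $i+j\le N+1$. For such $H$, put
\[
M_H=\begin{pmatrix}H&-F\\ F&-F\end{pmatrix}.
\]
\end{definition}

\noindent\textbf{Proof of Theorem \ref{thm-3}.}
Since $\Psi$ is continuous, we may assume that $x>1$. As $\Psi(x)>1$, the theorem then follows from the next two lemmas, on taking $t$ large in the second one.

\begin{lemma}\label{lem-matrix}
For all $x>1$ and $\epsilon>0$ there is an admissible $H$ such that $|\,\|H\|-x\,|\le\epsilon$ and $M_H$ has an eigenvalue $\mu$ with $|\mu|\ge\Psi(x)-\epsilon$.
\end{lemma}

\begin{lemma}\label{lem-graph}
Let $H$ be admissible, and let $\mu$ be an eigenvalue of $M_H$ with $|\mu|>1$. For every large integer $t$ there are infinitely many connected non-bipartite graphs, with all degrees between $t^4$ and $t^{4N+5}$, such that for $w=t^{-2N-2}$,
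\[
\rho_T=(1+o(1))w,\qquad \rho=(\|H\|+o(1))w,\qquad \trho\ge(|\mu|-o(1))w.
\]
Here $o(1)$ tends to $0$ as $t\to\infty$, uniformly over these graphs.
\end{lemma}

\begin{proof}[\textbf{\emph{Proof of Lemma \ref{lem-matrix}}}]
If $x\ge\varphi$, let $H$ be $F$ with its last diagonal entry changed to $x$. Then $\|H\|=x$, and $x$ is an eigenvalue of $M_H$.

Now fix $1<x<\varphi$ and let $N\to\infty$. The function
\[
\frac{1-xz}{1-z/x}=\sum_{k\ge0}a_kz^k,\qquad a_0=1,\quad a_k=(1-x^2)x^{-k}\ \ (k\ge1),
\]
has modulus $x$ on the unit circle. Set $a_k=0$ for $k<0$, and let $H_0$ be the real symmetric $N\times N$ matrix with entries $a_{i+j-N-1}$. Reversing the order of its columns gives the Toeplitz matrix $(a_{i-j})$, which is a compression of multiplication by the above function. Hence $\|H_0\|\le x$.

The sum of row $i$ of $H_0$ is $a_0+\dots+a_{i-1}=-x+(x+1)x^{1-i}$. Put $\tau=N^{-1/4}$, and let $y=N^{-1/2}(1,\dots,1)\in\mathbb R^N$. Then
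\begin{equation}\label{eq-approx}
\|H_0y+xy\|=O(\tau^2),\qquad \langle y,H_0y\rangle=-x+O(\tau^4).
\end{equation}

We use the last row and column of $H$ to turn this approximate eigenvector into an exact eigenvector of $M_H$. Choose $\theta\in(0,\pi)$ with $2\cos\theta=1-x$, and define
\[
\mu=-1+\frac{e^{\mathrm i\theta}}{\sqrt{1+\tau^2}},\qquad \lambda=\mu+\frac1{1+\mu},\qquad z=\lambda y-H_0y.
\]
A direct computation gives
\[
\operatorname{Re}\lambda=-x+O(\tau^4),\qquad \operatorname{Im}\lambda=-\tau^2\operatorname{Im}\mu.
\]
By \eqref{eq-approx}, $\|z\|=O(\tau^2)$. Also, $z^*y=\bar\lambda-\langle y,H_0y\rangle$ has real part $O(\tau^4)$ and imaginary part exactly $\tau^2\operatorname{Im}\mu$. The number $\gamma=\mu-z^*y/\tau^2$ is therefore real, and it tends to $-1+\cos\theta=-(1+x)/2$. Thus
\[
H=\begin{pmatrix}H_0&z/\tau\\ z^*/\tau&\gamma\end{pmatrix}
\]
is admissible. Since $\|z/\tau\|\to0$, $\|H_0\|\to x$ and $(1+x)/2<x$, we have $\|H\|\to x$.

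Let $p=(y,\tau)$ and $\xi=(y,0)/(1+\mu)$. By construction $Hp=(\lambda y,\mu\tau)$, while $Fp=(y,0)$ and $F\xi=\xi$. Hence $Hp-F\xi=\mu p$ and $Fp-F\xi=\mu\xi$, so $\mu$ is an eigenvalue of $M_H$. Finally, $|\mu|^2\to2-2\cos\theta=1+x$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Lemma \ref{lem-graph}}}]
We first pass to real matrices. Let
\[
\widehat H=\operatorname{Re}H\otimes I_2+\operatorname{Im}H\otimes\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \widehat F=F\otimes I_2.
\]
These are real symmetric matrices indexed by $\mathcal I=\{1,\dots,N+1\}\times\{1,2\}$. A unitary change of basis in the second factor turns them into $H\oplus\overline H$ and $F\oplus F$, where $\overline H$ is the complex conjugate. So $\|\widehat H\|=\|H\|\ge1$, and $\mu$ is an eigenvalue of
$\widehat M=\left(\begin{smallmatrix}\widehat H&-\widehat F\\ \widehat F&-\widehat F\end{smallmatrix}\right)$.
Write $\ell(i)$ for the first coordinate of $i\in\mathcal I$. Then $\widehat H_{ij}=\widehat F_{ij}$ whenever $\ell(i)+\ell(j)\le N+1$. Below, implied constants depend only on $H$.

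\medskip
\noindent\emph{The degrees.} The graph will have vertex classes $V_i$ of equal size, for $i\in\mathcal I\cup\{0\}$. Each vertex of $V_i$ will have degree $d_i$, with $b_{ij}=b_{ji}$ neighbors in $V_j$. Put
\[
Z=t^{4N+5}=t/w^2,\qquad d_i=t^{4\ell(i)}\ \ (i\in\mathcal I),\qquad d_0=Z-\sum_{i\in\mathcal I}d_i.
\]
Note that $d_i\le Z/t$ for $i\in\mathcal I$. For $i,j\in\mathcal I$, let
\[
b_{ij}=\begin{cases}\widehat F_{ij}&\text{if }\ell(i)+\ell(j)\le N+1,\\[2pt]
\big\lfloor d_id_j/Z+w\sqrt{d_id_j}\,\widehat H_{ij}\big\rfloor&\text{otherwise.}\end{cases}
\]
Define $b_{i0}=b_{0i}$, and then $b_{00}$, by requiring that $\sum_jb_{ij}=d_i$ for every $i\in\mathcal I\cup\{0\}$.

Call the pair $i,j$ \emph{heavy} if $\widehat F_{ij}=1$. The heavy pairs form a matching, and they have $d_id_j=w^{-2}$. Call the pair \emph{light} if $\ell(i)+\ell(j)\ge N+2$, or if one of $i,j$ is $0$. All other pairs have $b_{ij}=0$. We claim that every light pair satisfies
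\begin{equation}\label{eq-light}
\frac1{d_id_j}=O\Big(\frac{w^2}{t^4}\Big),\qquad b_{ij}=\big(1+O(1/t)\big)\frac{d_id_j}Z,\qquad \frac{b_{ij}}{d_id_j}=O\Big(\frac{w^2}t\Big).
\end{equation}
The first estimate is immediate, and the third follows from the second. For $i,j\in\mathcal I$, the second holds because $d_id_j/Z\ge t^3$ and $wZ/\sqrt{d_id_j}\le1/t$. It follows that $\sum_{j\in\mathcal I}b_{ij}=O(d_i/t)$ for $i\in\mathcal I$. Since $d_0=(1+O(1/t))Z$, this gives the second estimate for $b_{i0}$, and then for $b_{00}$. In particular, for large $t$ all light pairs have $b_{ij}\ge3$.

\medskip
\noindent\emph{The graph.} Friedman's theorem \cite{Friedman} (see also \cite{Bordenave}) states the following. For fixed $b\ge3$ and $\epsilon>0$, with probability tending to $1$ as the even integer $q$ grows, a uniformly random simple $b$-regular graph on $q$ vertices has all nontrivial eigenvalues at most $2\sqrt{b-1}+\epsilon$ in absolute value.

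Thus, given $t$ and any sufficiently large even $q$, we can choose for each light pair a $b_{ij}$-regular graph $X_{ij}=X_{ji}$ on $\{1,\dots,q\}$ whose adjacency matrix has norm at most $3\sqrt{b_{ij}}$ on vectors with zero sum. For a heavy pair, let $X_{ij}$ be a perfect matching. Let $V_i=\{i\}\times\{1,\dots,q\}$, and join $(i,a)$ to $(j,a')$ whenever $aa'$ is an edge of $X_{ij}$. The result is a simple graph $G$ with the prescribed degrees. All estimates below are independent of $q$.

\medskip
\noindent\emph{The simple walk.} Let $\chi_i=q^{-1/2}\mathbf 1_{V_i}$. The span $\mathcal V$ of these vectors contains $\sqrt\pi=\sum_i\sqrt{d_i/Z}\,\chi_i$ and is invariant under $\oW$, with
\[
\langle\chi_i,\oW\chi_j\rangle=\frac{b_{ij}}{\sqrt{d_id_j}}-\frac{\sqrt{d_id_j}}Z.
\]
For $i,j\in\mathcal I$ this equals $w(\widehat H_{ij}+o(1))$. Indeed, for a light pair the rounding error is at most $1/\sqrt{d_id_j}=o(w)$. For any other pair, the first term is $w\widehat F_{ij}=w\widehat H_{ij}$ and the second is at most $w/t$. The entries in row and column $0$ are $o(w)$, because $\oW\sqrt\pi=0$ and $d_j/d_0\to0$ for $j\in\mathcal I$. Therefore
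\begin{equation}\label{eq-W-limit}
w^{-1}\oW|_{\mathcal V}\longrightarrow\widehat H\oplus0.
\end{equation}
On $\mathcal V^\perp$, the edges of the heavy pairs contribute an operator of norm at most $w$. Each light pair contributes one of norm at most $3\sqrt{b_{ij}/(d_id_j)}=o(w)$. Hence $\|\oW\|=(\|H\|+o(1))w$. As this is less than $1$, the graph is connected and non-bipartite, and $\rho$ is as claimed.

In $T$, the edges of the heavy pairs form a matching with weights $w$. The edges of a light pair form a forest of maximum degree $b_{ij}$, and so contribute an operator of norm at most $2\sqrt{b_{ij}/(d_id_j)}=o(w)$. Thus $\rho_T=(1+o(1))w$.

\medskip
\noindent\emph{The non-backtracking walk.} For each ordered pair $(i,j)$ which is heavy or light, let $e_{ij}\in\mathbb C^{\dE}$ be the indicator of the directed edges from $V_i$ to $V_j$, scaled to have norm $1$. Let $\mathcal E$ be the span of these vectors. We have $Je_{ij}=e_{ji}$ and
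\[
S\chi_i=\sum_j\sqrt{b_{ij}/d_i}\;e_{ij},\qquad S^*e_{ij}=\sqrt{b_{ij}/d_i}\;\chi_i,\qquad
Ce_{ij}=\frac{e_{ij}-\sqrt{b_{ij}/d_i}\;S\chi_i}{\sqrt{d_i-1}}.
\]
So $\mathcal V\oplus\mathcal E$ is invariant under $M$, its dimension does not depend on $t$ or $q$, and
\[
L\chi_j=\sum_i\sqrt{b_{ij}/d_j}\;Ce_{ij},\qquad K|_{\mathcal E}=\sum_{(i,j)}(Ce_{ij})(Ce_{ji})^*.
\]
Since $\|Ce_{ij}\|\le\sqrt{2/d_i}$, the terms of the light pairs in both sums have norm $o(w)$, by \eqref{eq-light}. For a heavy pair, $Ce_{ij}=d_i^{-1/2}(e_{ij}+o(1))$. Index the vector $e_{ij}$ of a heavy pair by $i$. Then the matrices of $w^{-1}L|_{\mathcal V}$ and $w^{-1}K|_{\mathcal E}$ both converge to $\widehat F$, up to rows and columns of zeros.

Together with \eqref{eq-W-limit}, this shows that $w^{-1}M|_{\mathcal V\oplus\mathcal E}$ converges to a matrix with the same nonzero eigenvalues as $\widehat M$. By continuity of eigenvalues, $M$ has an eigenvalue $(\mu+o(1))w$. For large $t$ its modulus exceeds $\rho_T$, and $\rho_T\ge\|K\|$ by \eqref{eq-joint}. Claim \ref{clm-rate} gives $\trho\ge(|\mu|-o(1))w$. This proves Lemma \ref{lem-graph}, and with it Theorem \ref{thm-3}.
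\end{proof}

\section{Concluding remarks and open problems}\label{sec-conclusion}

\begin{itemize}
\item Without regularity, forbidding backtracking can increase the mixing rate. On graphs of maximum degree $o(n)$ it does so by a factor of at most $\sqrt2+o(1)$, and it never does so when $\rho\ge\varphi\rho_T$. Both constants are optimal.

\item The graphs of Section \ref{sec-examples} have many widely separated degrees. We do not know the largest possible value of $\limsup\trho/\rho$ when the degrees are confined to a given interval $[\delta,\Delta]$.

\item These graphs also have small $\rho$, so $\log\rho/\log\trho$ is close to $1$ on them. It would be interesting to find the supremum of this ratio over large graphs of bounded degree and minimum degree at least $3$.

\item Theorem \ref{thm-3} does not address the range $\rho<\rho_T$, which contains dense graphs and graphs that are small compared with their degrees. The optimal bound on $\trho/\rho_T$ in that range remains open.
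\end{itemize}

\end{document}
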